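# Purity and Betti numbers of Kontsevich spaces in genus one and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In positive genus, $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$ is usually singular, reducible and not equidimensional. We prove that its rational cohomology is nevertheless pure for all $n,r,d$ if and only if $g\le2$. In genus one we give a closed formula for every cohomology group, as a Hodge structure with $S_n$-action. This refines the Euler characteristic formula of Kannan and Song.

## 1. Results

We work over $\mathbb C$ with rational coefficients, and $r\ge1$. The cohomology of a Deligne–Mumford stack is that of its coarse space. Call $X$ *pure* if $H^k_c(X)$ is pure of weight $k$ for all $k$. If $S_n$ acts on $X$, its Serre characteristic is
$$\mathsf e^{S_n}(X)=\sum_k(-1)^k\operatorname{ch}H^k_c(X)\in K_0(\mathsf{MHS})\otimes\mathbb Q[p_1,p_2,\dots].$$

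**Previous results.** In genus zero the space is smooth, and Getzler–Pandharipande [GeP] computed its Betti numbers. In positive genus, the best results I know are the following.

- Kannan–Song [KS1, Theorem A] computed the $S_n$-equivariant topological Euler characteristic of $\overline{\mathcal M}_{1,n}(\mathbb P^r,d)$. In [KS2] they extended this to all genera as a graph sum.
- In [KS3] they computed the Serre characteristic of the open locus $\mathcal M_{g,n}(\mathbb P^r,d)$ for $g=1,2$.
- Song [So] found generators for the homology of the Vakil–Zinger desingularisation, and for the pure-weight part of the homology of $\overline{\mathcal M}_{1,n}(\mathbb P^r,d)$.

None of these determines the Betti numbers of the Kontsevich space or decides whether it is pure.

**Theorem A.** *For $g\in\{1,2\}$ and all $n,r,d$, the space $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$ is pure.*

For the genus-one formula we use the notation of [KS1]. Thus $\circ$ is plethysm, with $p_j\circ q=q^j$, and $\psi_jf=p_j\circ f$, $f'=\partial f/\partial p_1$, $\dot f=\partial f/\partial p_2$. Let $\mathbb L=[\mathbb Q(-1)]$, let $\varphi$ be Euler's function, and put
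$$\mathscr A_g=\sum_n\mathsf e^{S_n}(\mathcal M_{g,n}),\qquad \mathbf M_g=\sum_{n,d}\mathsf e^{S_n}(\overline{\mathcal M}_{g,n}(\mathbb P^r,d))\,q^d .$$
The series $\mathscr A_0$, $\mathscr A_1$ and $\mathbf M_0$ are known [Ge, GeP]. Set
$$\rho=1+\mathbb L+\dots+\mathbb L^r,\quad u=\frac q{1-\mathbb L^{r+1}q},\quad T=p_1+\frac{\mathbf M_0'}{\rho},\quad \alpha=\mathscr A_0'',\quad\beta=2\dot{\mathscr A}_0 .$$
Define
$$\operatorname{Nk}(P_+,P_-;G_+,G_-)=-\frac12\sum_{j\ge1}\frac{\varphi(j)}j\log\bigl(1-\psi_j(P_+G_+)\bigr)+\frac{2P_-G_-+P_-^2\,\psi_2G_++G_-^2\,\psi_2P_+}{4\bigl(1-\psi_2(P_+G_+)\bigr)}$$
and
$$\begin{aligned}\Phi={}&\rho\Bigl(\mathscr A_1+\operatorname{Nk}(\alpha,\beta;1,1)+\frac{u}{1-q}(1+p_1)\mathscr A_1'\Bigr)\\&+\operatorname{Nk}\Bigl(u+u(\mathbb L-1)\alpha,\ u+u(\mathbb L+1)\beta;\ \frac{\rho}{1-\alpha},\ \frac{\rho(1+\beta)}{1-\psi_2\alpha}\Bigr).\end{aligned}$$

**Theorem B.** *For all $k,n,d$, the class $(-1)^k\operatorname{ch}H^k(\overline{\mathcal M}_{1,n}(\mathbb P^r,d))$ is the part of weight $k$ and symmetric-function degree $n$ in the coefficient of $q^d$ in*
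$$\Phi\circ\bigl((1-q)(1+T)-1\bigr).$$

Polarisable Hodge structures are semisimple, so this determines $H^k$ up to isomorphism. Summing over $k$ and taking ranks gives the series computed in [KS1, Theorem A]. Here are four cases with $n=0$. Their odd Betti numbers vanish, and the sums agree with the tables of [KS1].

| $(r,d)$ | $b_0,b_2,b_4,\dots$ | sum |
|---|---|---|
| $(1,2)$ | 1, 3, 6, 5, 2 | 17 |
| $(2,2)$ | 1, 4, 11, 18, 20, 14, 6, 1 | 75 |
| $(1,3)$ | 1, 4, 11, 16, 14, 7, 2 | 55 |
| $(2,3)$ | 1, 5, 18, 45, 77, 95, 85, 54, 24, 7, 1 | 412 |

The genus bound in Theorem A is sharp.

**Theorem C.** *The space $\overline{\mathcal M}_{3,30}(\mathbb P^1,1)$ is not pure. For all $g\ge3$ and $r\ge2$, the space $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$ is not pure if $d\ge2$ and $n\ge29$, or if $d\ge466$ and $n\ge0$.*

These constants are not optimised. In genus two, Theorem A reduces the Betti numbers to the Serre characteristic, but I do not give a closed formula.

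**Method.** We deform $\mathbb P^r$ to a projective bundle over the source curve. This makes the moduli space smooth, as in the Kontsevich compactifications of [Ca, GS], so its direct image is pure. A pure complex is determined by its Grothendieck class, a principle used for example in [MSV]. Hence cut-and-paste arguments can decide whether it stays pure on restriction to the trivial bundle. Those arguments use quasimaps [MOP] and light markings [Ha]. The comparison of maps with quasimaps follows [KS3], and the necklace count in §6 follows [KS1].

## 2. Weights

We use the following facts about mixed Hodge modules [Sa].

- A pure complex of weight $0$ is a sum $\bigoplus P_j[-j]$, with $P_j$ semisimple of weight $j$.
- Purity of a given weight is étale local. It is preserved by extensions, direct summands, smooth pullback and proper pushforward. External products of pure complexes are pure.

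Call $\pi:X\to Y$ *pure over $Y$* if $R\pi_!\mathbb Q$ is pure of weight $0$. This holds if $X$ is a smooth Deligne–Mumford stack, proper over $Y$. If $Y$ is a Deligne–Mumford stack, we test purity on étale charts. This implies purity over the coarse space, which is locally a finite quotient of a chart.

For a variety $Y$, let $K(Y)$ be the Grothendieck ring of mixed Hodge modules. It is free abelian on the simple modules. Write $[X]=[R\pi_!\mathbb Q]\in K(Y)$.

Let $p:Y\to B$ be a smooth morphism of varieties with a section $i$. Call a simple module $P$ on $Y$ *good* if $i^*P$ is a pure complex of the same weight. Let $\mathcal G\subset K(Y)$ be the span of the good modules, and put
$$\mathcal E=\{x\in K(Y):x\cdot p^*K(B)\subset\mathcal G\}.$$
Then $\mathcal G$ is a $K(\mathrm{pt})$-module and $\mathcal E\subset\mathcal G$ is a $K(B)$-module. The quotient $K(Y)/\mathcal G$ is free over $\mathbb Z[\mathbb L^{\pm1}]$. So membership in $\mathcal G$ or $\mathcal E$ can be tested after multiplying by $\mathbb L-1$.

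**Lemma 2.1.** *Let $\mathcal F$ be pure of weight $0$ on $Y$. Then $i^*\mathcal F$ is pure of weight $0$ if and only if $[\mathcal F]\in\mathcal G$.*

*Proof.* Write $\mathcal F=\bigoplus P_j[-j]$. The $P_j$ have different weights, so nothing cancels in $\sum(-1)^j[P_j]$. Both conditions therefore say that every simple summand is good. ∎

**Lemma 2.2.** *Let $B'\subset B$ be closed and let $\pi:W\to p^{-1}(B')$ be proper. Let $W_0$ be the reduced preimage of $i(B)$. If $h:W\to B'$ and $h_0:W_0\to B'$ are smooth, then $[W]\in\mathcal E$.*

*Proof.* By the projection formula, $[W]\cdot p^*K(B)$ is spanned by the classes of $R\pi_*h^*P$, with $P$ simple on $B'$. Such a complex is pure. By base change its restriction is $Rh_{0*}h_0^*P$, which is pure of the same weight. Apply Lemma 2.1 after a shift. ∎

The next lemma is standard; compare [FW].

**Lemma 2.3.** *If $\mathbb G_m$ acts on a pure projective variety $X$, then the fixed locus $F$ is pure.*

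*Proof.* The spectral sequence $H^*(B\mathbb G_m)\otimes H^*(X)\Rightarrow H^*_{\mathbb G_m}(X)$ shows that $H^k_{\mathbb G_m}(X)$ is pure of weight $k$. For $k\gg0$, localisation identifies this group with $\bigoplus_jH^{k-2j}(F)(-j)$. ∎

**Lemma 2.4.**

1. *If $\overline{\mathcal M}_{g,n+1}(\mathbb P^r,d)$ is pure, so is $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$.*
2. *Suppose $\overline{\mathcal M}_{g,n}(\mathbb P^{r+1},d)$ is pure. Then so is $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$. So is $\overline{\mathcal M}_{h,n+k}(\mathbb P^r,e)$, whenever $1\le h\le g$, $k\ge1$ and $d-e\ge k(k+1)/2$.*

*Proof.* (1) Pullback to the universal curve is injective. Up to a nonzero scalar, a left inverse is multiplication by an ample class followed by fibre integration.

(2) Let $\mathbb G_m$ act on $\mathbb P^{r+1}$ with fixed locus $\mathbb P^r\sqcup\{z\}$. A fixed stable map consists of subcurves mapping to $\mathbb P^r$ or $z$, together with covers of lines from $\mathbb P^r$ to $z$ that are totally ramified at both ends. As in [GrP], the fixed locus is a finite disjoint union of closed pieces indexed by decorated graphs. One piece is $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$.

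Choose $0<d_1<\dots<d_k$ with sum $d-e$. Given a point of $\overline{\mathcal M}_{h,n+k}(\mathbb P^r,e)$, attach at $x_{n+j}$ the degree-$d_j$ cover of the line to $z$. If $h<g$, attach a contracted curve from $\overline{\mathcal M}_{g-h,1}$ at the far end of the first cover. The resulting graph has no automorphisms. So the coarse space of $\overline{\mathcal M}_{h,n+k}(\mathbb P^r,e)\times\overline{\mathcal M}_{g-h,1}$, without the last factor if $h=g$, maps homeomorphically onto another piece. Apply Lemma 2.3. ∎

## 3. Deforming the target

In §§3–5 the genus is two and $N=r+1$. Let $B$ be an étale neighbourhood of a point $b\in\overline{\mathcal M}_2$, with universal curve $\mathcal C$.

The stack of rank-$N$ bundles on the fibres of $\mathcal C$ is smooth over $B$. The trivial bundle gives a section, which lifts étale locally to a smooth atlas. After shrinking $B$ we obtain a smooth morphism $p:Y\to B$, a section $i$, and a bundle $V$ on $\mathcal C\times_BY$ that is trivial over $i(B)$. For every $y\in Y$, the Kodaira–Spencer map
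$$T_{Y/B,y}\to H^1(C_y,\mathcal End\,V_y)\tag{3.1}$$
is surjective.

For a set $I$ of nodes of $C_b$, let $B_I\subset B$ be the closed locus where they persist. Let $B_I^\circ\subset B_I$ be the stratum with no other nodes, and let $\mathcal C_I\to B_I$ be the normalisation along $I$. After a further étale shrinking we may assume that:

- each $B_I$ is smooth and connected, and the $B_I^\circ$ cover $B$;
- nodes, branches and components are labelled over each stratum;
- every component of a fibre meets a section through the smooth locus.

Then the connected components of $\mathcal C_I$ have connected fibres, and the relative Picard schemes below have Poincaré bundles.

We now shrink $Y$ around $i(B)$ so that the following holds.

> $(*)$ On each component of the normalisation of each $C_y$, the bundle $V_y$ has degree $0$, and neither $V_y$ nor $V_y^\vee$ has a line subsheaf of positive degree.

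Having multidegree zero is an open condition on $\det V$. A positive line subsheaf gives a stable map of genus at most $2$ to $\mathbb P(V_y)$ or $\mathbb P(V_y^\vee)$, the bundles of lines. This map has negative $\mathcal O(1)$-degree and $\omega_{C_y}$-degree at most $2$. Stable maps with these properties have bounded degree, so they form a stack proper over $Y$. Its image misses $i(B)$, where $\mathcal O(1)$ is nef. We remove that image.

Let $\mathcal X_{n,d}\to Y$ be the stack of $n$-pointed genus-two stable maps $C'\to\mathbb P(V_y)$ of $\mathcal O(1)$-degree $d$ such that $c:C'\to C_y$ is the stabilisation of the unmarked curve. This last condition says $Rc_*\mathcal O=\mathcal O$, so it is open. It is closed by uniqueness of stable limits. Hence $\mathcal X_{n,d}$ is a Deligne–Mumford stack with coarse space projective over $Y$ [AV], and
$$\mathcal X_{n,d}|_{i(B)}=\overline{\mathcal M}_{2,n}(\mathbb P^r,d)\times_{\overline{\mathcal M}_2}B.\tag{3.2}$$

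**Lemma 3.1.** *$\mathcal X_{n,d}$ is smooth, hence pure over $Y$.*

*Proof.* Let $\mathfrak M_{2,n}$ be the smooth stack of prestable curves. Then $\mathcal X_{n,d}$ is open in the stack of line subbundles $S\subset c^*V_y$ over the smooth stack $\mathfrak M_{2,n}\times_{\overline{\mathcal M}_2}Y$.

The obstruction to lifting $S$ along a lift of $(C',y)$ to a small extension lies in $H^1(C',\mathcal Hom(S,c^*V_y/S))$. Changing the lift of $y$ by a vector in $T_{Y/B,y}$ changes the obstruction by the image of that vector under
$$T_{Y/B,y}\to H^1(C_y,\mathcal End\,V_y)=H^1(C',c^*\mathcal End\,V_y)\to H^1(C',\mathcal Hom(S,c^*V_y/S)).$$
The first map is (3.1). The last is surjective because $H^1$ is right exact on a curve. So the obstruction can always be removed. ∎

## 4. Counting line subsheaves

Let $D$ be a possibly empty union of connected components of $\mathcal C_I$. Let $W_D\to p^{-1}(B_I)$ parametrise line subbundles of $V|_D$ of multidegree zero. Define $W_D^\vee$ in the same way using $V^\vee$.

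**Lemma 4.1.** *$[W_D]$ and $[W_D^\vee]$ lie in $\mathcal E$.*

*Proof.* We check the hypotheses of Lemma 2.2 for $W_D$. The dual case is identical.

On a fibre, the map $\mathcal End\,V\to(\mathcal End\,V)|_D$ has cokernel of finite support, so it is surjective on $H^1$. The argument of Lemma 3.1 then shows that $W_D\to B_I$ is smooth. Over $i(B)$, a multidegree-zero subbundle is a constant line on each connected component. So the reduced preimage of $i(B)$ is $B_I$ times a power of $\mathbb P^r$.

For properness, we show that $W_D$ is the whole relative Quot scheme of subsheaves $S\subset V|_D$ that have rank one on every component and $\chi(S)=\chi(\mathcal O_D)$. Such an $S$ equals $\nu_*S'$, where $\nu$ normalises $k$ nodes and $S'$ is a line bundle of degree $-k$. Let $Z$ be the preimage of these nodes. Duality for $\nu$ gives an injection $S'(Z)\to\nu^*V$, and $\deg S'(Z)=k$. By $(*)$ we get $k=0$, the multidegree is zero, and the injection vanishes nowhere. ∎

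Fix a stratum $B^\circ=B_\Gamma^\circ$, with curve $C$. Let $C'\to B^\circ$ be obtained by inserting at each node a chain of copies of $(\mathbb P^1,0,\infty)$, of fixed length $\ge0$. Let $D\subset C'$ be a union of components, and let $\Sigma$ be a set of points at which $D$ meets the rest of $C'$.

Let $Q(D,\underline e,\Sigma)\to p^{-1}(B^\circ)$ parametrise invertible subsheaves $S\subset V|_D$ of multidegree $-\underline e$ that are subbundles at $\Sigma$ and at the nodes of $D$. By $(*)$ it is empty unless $\underline e\ge0$.

**Proposition 4.2.** *We have $[Q(D,\underline e,\Sigma)]\in\mathcal E$, except possibly when $D=C'$ and $|\underline e|=1$.*

*Proof.* We induct on the number of components of $D$. The empty case follows from Lemma 4.1. For a point $x\notin\Sigma$ where $D$ meets the rest of $C'$, the operation $S\mapsto S(x)$ gives
$$[Q(D,\underline e,\Sigma\cup x)]=[Q(D,\underline e,\Sigma)]-[Q(D,\underline e-\underline{\deg}\,x,\Sigma)].$$
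So assume $\Sigma=\varnothing$ and $\underline e\ge0$, and write $Q$ for the space.

*Case 1: some component $D_1$ has degree $e_1>\deg\omega_D|_{D_1}$.* Let its normalisation $\widetilde D_1$ have genus $h$, with points $z_1,\dots,z_k$ over the nodes of $D$. Then $e_1>2h-2+k$. For $L\in\operatorname{Pic}^{e_1}(\widetilde D_1)$, Serre duality and $(*)$ give
$$H^1\bigl(L(-\textstyle\sum z_j)\otimes V\bigr)^\vee=\operatorname{Hom}\bigl(L(-\sum z_j)\otimes\omega_{\widetilde D_1}^{-1},V^\vee\bigr)=0 .$$
So the evaluation map $H^0(L\otimes V)\to\bigoplus_j(L\otimes V)_{z_j}$ is surjective. Its kernel has dimension $a=N(e_1+1-h-k)$.

Let $D_2$ be the union of the other components. Send $S$ to the following data: its restriction to $D_2$, its fibres in $\mathbb P(V_x)$ at the self-nodes $x$ of $D_1$, and $L=S^{-1}|_{\widetilde D_1}$. A fibre of this map consists of the nonzero sections of $L\otimes V$, up to scale, with nonzero values in $k$ prescribed lines.

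The map is therefore Zariski locally trivial. Its fibre is $\mathbb G_m^{k-1}\times\mathbb A^a$ if $k>0$, and $\mathbb P^{a-1}$ if $k=0$. Thus $[Q]$ is a polynomial in $\mathbb L$ times
$$p^*[\operatorname{Pic}^{e_1}(\widetilde D_1)]\cdot[Q(D_2,\underline e|_{D_2},D_1\cap D_2)],$$
which lies in $\mathcal E$ by induction.

In the remaining cases $0\le\underline e\le\underline{\deg}\,\omega_D$. Every inserted $\mathbb P^1$ in $D$ then contains two nodes of $D$ and has degree zero, so $S$ is a constant line on it. Contracting these components does not change $Q$. It turns $D$ into a union of connected components of some $\mathcal C_I|_{B^\circ}$.

*Case 2: $\underline e=0$.* Then $[Q]=[W_D]\cdot p^*[B^\circ]\in\mathcal E$.

*Case 3: $\underline e\ne0$.* Some connected component of $D$ has positive canonical degree, hence genus two. A proper connected subcurve of the semistable curve $C'$ has genus at most one, so $D=C'$. Since $|\underline e|\ne1$, we get $\underline e=\underline{\deg}\,\omega_{C'}$. After contraction, $D=C$.

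For $J\subset\Gamma$, let $E_J$ be the space of triples $(y,A,s)$, with $A\in\operatorname{Pic}^{\underline0}(C)$ and $s\in H^0(\omega_C\otimes A\otimes V)$ vanishing at $J$. Inclusion–exclusion gives
$$(\mathbb L-1)[Q]=\sum_{J\subset\Gamma}(-1)^{|J|}[E_J].$$
When $\Gamma=\varnothing$ we must also subtract the zero section, whose class $p^*[\operatorname{Pic}^0(C)]$ lies in $\mathcal E$.

Let $\nu:C_J\to C$ normalise $J$. The fibre of $E_J$ over $(y,A)$ is $H^0(\omega_{C_J}\otimes\nu^*(A\otimes V))$. By Riemann–Roch and duality, its dimension differs by a constant from that of $\operatorname{Hom}(\nu^*A,\nu^*V^\vee)$. Stratifying by this dimension, we see that $[E_J]$ is a power of $\mathbb L$ times the class of the space of triples $(y,A,t)$ with $t:\nu^*A\to\nu^*V^\vee$.

By $(*)$, on each connected component of $C_J$ the map $t$ is either zero or nowhere zero. Consider the locus where $t$ is nonzero exactly on a union $D'$ of connected components. It maps to
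$$W_{D'}^\vee|_{B^\circ}\times_{B^\circ}\operatorname{Pic}^{\underline0}(C_J\smallsetminus D')$$
by a composite of torsors under split tori. These record the gluing of $A$ at $J$ and the scaling of $t$. Lemma 4.1 now gives $[E_J]\in\mathcal E$, hence $[Q]\in\mathcal E$. ∎

## 5. Proof of Theorem A

The exception in Proposition 4.2 requires a direct treatment of degree one.

**Proposition 5.1.** *For $e\le1$, the stack $\overline{\mathcal M}_{2,m}(\mathbb P^r,e)$ is pure over $\overline{\mathcal M}_2$.*

*Proof.* For $e=0$ it is smooth. A stable map of degree one has a unique non-contracted component $R$, which maps isomorphically to a line. We first study two auxiliary spaces.

(a) Let $A_J\subset\overline{\mathcal M}_{0,J\cup a}(\mathbb P^r,1)$ be the open locus where $a$ lies on $R$. It is a bundle over the variety of point–line flags, trivial over each Schubert cell. Its fibre is the Fulton–MacPherson space $\mathbb A^1[J]$. This fibre is smooth, and scaling shows that it has the cohomology of its proper subvariety over $0\in\mathbb A^J$. So its cohomology is pure, and by duality so is its compactly supported cohomology. Hence $A_J$ is pure.

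(b) Let $U_I\subset\overline{\mathcal M}_{1,I\cup*}$ be the open locus where $*$ lies on the *core*, the minimal connected subcurve of full genus. We claim that $U_I$ is pure over $\overline{\mathcal M}_{1,1}$.

Take the genus-one Hassett space in which all the markings $I\cup*$ have very small weight [Ha]. For $J\subset I$, let $\mathcal H_{I,J}$ be its open subset where $x_j\ne*$ for all $j\in J$. The stack $\mathcal H_{I,\varnothing}$ is smooth and proper, hence pure over $\overline{\mathcal M}_{1,1}$.

For $l\in I\smallsetminus J$, the closed subset $\{x_l=*\}$ is a section of the proper forgetful map $\mathcal H_{I,J}\to\mathcal H_{I\smallsetminus l,J}$. Restriction to this subset is therefore split surjective on $R\pi_!\mathbb Q$. So the complex for $\mathcal H_{I,J\cup l}$ is a summand of the complex for $\mathcal H_{I,J}$. By induction, $\mathcal H_{I,I}$ is pure over $\overline{\mathcal M}_{1,1}$.

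Contracting rational tails gives a proper map $c:U_I\to\mathcal H_{I,I}$, and $Rc_*\mathbb Q$ is pure. Over the locus where the markings coincide according to a partition $\Pi$ of $I$, the map $c$ is a trivial bundle. So $[Rc_*\mathbb Q]$ is a $K(\mathrm{pt})$-combination of the classes of the closures of these loci. The closures are the smooth stacks $\mathcal H_{\Pi,\Pi}$. Nothing cancels in the class of a pure complex, so $Rc_*\mathbb Q$ is a sum of shifted constant Hodge structures on them, each of weight $0$ as a complex. The claim follows.

(c) Let $X'\subset\overline{\mathcal M}_{2,m}(\mathbb P^r,1)$ be the closed locus where a connected genus-two curve is attached to $R$. Cutting at the attaching node stratifies $X'$ by the products
$$\overline{\mathcal M}_{2,I\cup*}\times A_J,\qquad I\sqcup J=\{1,\dots,m\}.$$
In the complement $X''$, two genus-one curves are attached at distinct points of $R$. Pass to the double cover that orders them. Cut at the node on $R$ leading to the first curve, and at the node on the core of the second curve leading towards $R$. This stratifies the cover by the products
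$$\overline{\mathcal M}_{1,I\cup*}\times A_{J\cup a'}\times U_{I'},\qquad I\sqcup J\sqcup I'=\{1,\dots,m\}.$$

The strata are locally closed, because the marking sets are defined by closed conditions. A marking lies in $I$ when it has the same image in $\mathbb P^r$ as the first cut. In the second case, it lies in $I\cup J$ when it maps to the first component of the stabilisation. The gluing maps are finite and bijective over these strata.

In the second case, the map to $\overline{\mathcal M}_2$ factors through the finite map from $\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{1,1}$. By (a) and (b), all the strata are pure over $\overline{\mathcal M}_2$. The proposition follows by taking extensions, and invariants for the double cover. ∎

We now compare stable maps with quasimaps. Let $\mathcal N_{m,e}\subset\mathcal X_{m,e}$ be the locus without rational tails. There $C'$ is $C_y$ with chains inserted at the nodes.

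Let $\mathcal Q_{m,e}$ classify a point $y$, such a curve $C'$, $m$ smooth points that may coincide, and an invertible subsheaf $S\subset V_y|_{C'}$ of degree $-e$ that is a subbundle at the nodes. We require each inserted $\mathbb P^1$ to carry a marking or to have $\deg S<0$ on it. We need only the class of $\mathcal Q_{m,e}$. So we treat it as the disjoint union of its finitely many strata with fixed dual graph, multidegree and distribution of markings.

For a stack $X$ over $Y$ with an $S_m$-action, write $[X]_\lambda$ for the multiplicity of the irreducible representation $\lambda$ in its equivariant class.

**Lemma 5.2.** *Modulo the $K(\mathrm{pt})$-span of the $[\mathcal N_{k,e'}]_\mu$ with $(e',k)$ lexicographically smaller than $(e,m)$, we have*
$$[\mathcal X_{m,e}]_\lambda\equiv[\mathcal N_{m,e}]_\lambda\equiv[\mathcal Q_{m,e}]_\lambda .$$

*Proof.* Given a point of $\mathcal X_{m,e}$, remove the maximal rational tails and mark their attaching points. This leaves a map of degree $e'$ with $k$ distinct marked points. The stratum with given $(e',k)$ is the $S_k$-quotient of a bundle over $\mathcal N_{k,e'}$.

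The fibre $F$ of this bundle parametrises, at each of the $k$ points, either a single marking or a marked genus-zero stable map to $\mathbb P^r$ attached at a fixed point. The structure group is a product of stabilisers of lines in $GL_N$, which is connected. So the direct images are constant, and the $S_k\times S_m$-equivariant class of the bundle is $[\mathcal N_{k,e'}]\cdot[F]$. Taking $S_k$-invariants gives a $K(\mathrm{pt})$-combination of the $[\mathcal N_{k,e'}]_\mu$. If there is a tail, then $e'<e$, or else $e'=e$ and $k<m$.

Given a point of $\mathcal Q_{m,e}$, saturate $S$, and mark the $k$ distinct points that support a base point or a marking. The same argument applies, with $F$ the finite set recording multiplicities and markings. ∎

**Lemma 5.3.** *If $e\ge2$, then $[\mathcal Q_{m,e}]_\lambda\in\mathcal G$.*

*Proof.* Fix a stratum with $k$ inserted components. Parametrising them gives a $\mathbb G_m^k$-torsor over the stratum, with total space $Q(C',\underline e,\varnothing)\times_{B^\circ}Z$. Here $Z\to B^\circ$ parametrises the positions of the markings. The stabiliser of the stratum in $S_m$ acts only on $Z$.

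So $(\mathbb L-1)^k$ times each isotypic multiplicity of the stratum lies in $[Q(C',\underline e,\varnothing)]\cdot p^*K(B)$. This is contained in $\mathcal G$ by Proposition 4.2. Now divide by $(\mathbb L-1)^k$, induce to $S_m$, and sum over orbits of strata. ∎

*Proof of Theorem A.* If $e\le1$, then $[\mathcal X_{m,e}]_\lambda\in\mathcal G$, by Lemmas 2.1 and 3.1, equation (3.2) and Proposition 5.1. If $e\ge2$, then $[\mathcal Q_{m,e}]_\lambda\in\mathcal G$ by Lemma 5.3. All degrees are nonnegative by $(*)$, so we may induct on $(e,m)$ lexicographically. Lemma 5.2 then shows that all $[\mathcal N_{m,e}]_\lambda$ and all $[\mathcal X_{m,e}]_\lambda$ lie in $\mathcal G$.

By Lemmas 2.1 and 3.1 and proper base change, the stack (3.2) is pure over $B$. Since $b$ was arbitrary, $\overline{\mathcal M}_{2,n}(\mathbb P^r,d)$ is pure over $\overline{\mathcal M}_2$. As $\overline{\mathcal M}_2$ is proper, it is pure.

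For genus one, apply Lemma 2.4(2) to $\overline{\mathcal M}_{2,n}(\mathbb P^{r+1},d+1)$ with $h=k=1$. It shows that $\overline{\mathcal M}_{1,n+1}(\mathbb P^r,d)$ is pure. Lemma 2.4(1) gives the unmarked case. ∎

## 6. Proof of Theorem B

By Theorem A, it suffices to prove $\mathbf M_1=\Phi\circ((1-q)(1+T)-1)$. All substitutions below converge for the total degree in which $q$ has degree one.

Let $\mathbf N$ and $\mathbf Q$ be the series of Serre characteristics of the genus-one analogues of $\mathcal N_{m,e}$ and $\mathcal Q_{m,e}$, for $(m,e)\neq(0,0)$. Here $V$ is trivial, and the curve is smooth or a cycle of rational curves. Every component carries a marking or has positive degree. Let $\mathsf h=h_1+h_2+\cdots$ be the sum of the complete symmetric functions. The two stratifications in Lemma 5.2 give
$$\mathbf M_1=\mathbf N\circ T,\qquad\mathbf Q=\mathbf N\circ\Bigl(\frac{1+\mathsf h}{1-q}-1\Bigr).$$
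The first identity is proved in [KS1, §3]. In the second, each special point carries a set of markings and a base-point multiplicity, not both trivial.

We show that $\mathbf Q=\Phi\circ\mathsf h$. Since $\mathsf h$ is invertible under plethysm, this gives $\mathbf N=\Phi\circ((1-q)(1+p_1)-1)$, and the theorem follows. Composing with $\mathsf h$ passes from distinct markings to markings that may coincide.

**Degree zero.** By Getzler's formula, as stated in [KS1, §6], stable genus-one curves without rational tails have series $\mathscr A_1+\operatorname{Nk}(\alpha,\beta;1,1)$. Their contribution is $\rho$ times this series, composed with $\mathsf h$.

**Smooth curves, degree $e\ge1$.** The space is a $\mathbb P^{(r+1)e-1}$-bundle over the stack of tuples $(E,[L],x_1,\dots,x_m)$ with $\deg L=e$. Choosing an origin $o$ with $L\cong\mathcal O(eo)$ gives a finite étale cover of that stack. The cover is the $m$-th fibre power of the universal curve over $\mathcal M_{1,1}$.

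Fibrewise, this cover is the quotient by $e$-torsion translations, which act trivially on cohomology. So it preserves the equivariant Serre characteristic. The fibre powers have series $((1+p_1)\mathscr A_1')\circ\mathsf h$, and
$$\sum_{e\ge1}[\mathbb P^{(r+1)e-1}]\,q^e=\frac{\rho u}{1-q}.$$
This gives the term of $\Phi$ containing $\mathscr A_1'$.

**Cycles of positive degree.** Suppose $a\ge1$ components have positive degree. They alternate with $a$ *gaps*. A gap is a possibly empty chain of degree-zero components, together with its image point in $\mathbb P^r$. For each kind of piece we need two series, marked $+$ and $-$. They are the traces of the identity and of the involution that exchanges the two ends.

For the spaces $\mathcal M_{0,j+2}$ these traces are $\alpha$ and $\beta$. For chains they are $1/(1-\alpha)$ and $(1+\beta)/(1-\psi_2\alpha)$ [KS1, §§2, 6]. So, before composing with $\mathsf h$, a gap contributes
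$$G_+=\frac\rho{1-\alpha},\qquad G_-=\frac{\rho(1+\beta)}{1-\psi_2\alpha}.$$

On a component of degree $\delta\ge1$ with $j$ markings, the quasimap is a form $v_0x^\delta+\dots+v_\delta y^\delta$ with $v_l\in\mathbb C^{r+1}$. The vectors $v_0$ and $v_\delta$ are nonzero and lie in the lines given by the adjacent gaps. Modulo scalars and reparametrisation, these data form
$$\bigl(\mathbb A^{(r+1)(\delta-1)}\times\mathbb G_m^j\bigr)/\mu_\delta .$$
The group $\mu_\delta$ acts trivially on cohomology, and the involution inverts $\mathbb G_m^j$. Summing over $\delta$ gives the factor $u$. For $j\ge1$, the space of $j$ distinct points of $\mathbb G_m$ is a $\mathbb G_m$-bundle over $\mathcal M_{0,j+2}$, and the involution acts by $-1$ on $H^1_c$ of the fibre. So, before composing with $\mathsf h$, the component contributes
$$P_+=u\bigl(1+(\mathbb L-1)\alpha\bigr),\qquad P_-=u\bigl(1+(\mathbb L+1)\beta\bigr).$$

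Choose an orientation and a first component of positive degree. The resulting space is a bundle over the simply connected base $(\mathbb P^r)^a$, so its equivariant class is that of the product of the pieces. It remains to average over the dihedral group of order $2a$.

- Rotations contribute $\frac1{2a}\sum_{j\mid a}\varphi(j)\,\psi_j(P_+G_+)^{a/j}$.
- For $a$ odd, each reflection reverses one piece of each kind and pairs the others. Reflections contribute $\frac12P_-G_-\,\psi_2(P_+G_+)^{(a-1)/2}$.
- For $a$ even, each reflection reverses two pieces of the same kind. Reflections contribute $\frac14(P_-^2\psi_2G_++G_-^2\psi_2P_+)\,\psi_2(P_+G_+)^{(a-2)/2}$.

The sum over $a$ is $\operatorname{Nk}(P_+,P_-;G_+,G_-)$. Hence $\mathbf Q=\Phi\circ\mathsf h$. ∎

## 7. Proof of Theorem C

We use two known facts.

- $H^{11,0}(\overline{\mathcal M}_{1,11})\ne0$, because of the cusp form of weight $12$ [Ge].
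- $H^{k,0}(\overline{\mathcal M}_{2,n})=0$ for even $k>0$. This is [CLPW, Proposition 3.4], a consequence of [Pe].

In this section coefficients are complex. Let $X=\overline{\mathcal M}_{3,30}(\mathbb P^1,1)$. Divide the markings into sets $I_1,I_2,I_3$ of size ten. Put $M_j=\overline{\mathcal M}_{1,I_j\cup*}$ and $M=M_1\times M_2\times M_3$, and choose $0\ne\omega\in H^{33,0}(M)$.

Call a class in $H^{33}(M)$ *negligible* if its $(33,0)$-component is zero. For $\{j,k,l\}=\{1,2,3\}$, gluing the $k$-th and $l$-th curves to a three-pointed rational curve defines
$$\gamma_j:M\to M_j':=M_j\times\overline{\mathcal M}_{2,21}.$$
Since $H^{22,0}(\overline{\mathcal M}_{2,21})=0$, the Künneth formula shows that every class in $\gamma_j^*H^{33}(M_j')$ is negligible.

Let $F=\overline{\mathcal M}_{0,3}(\mathbb P^1,1)$, the blow-up of $(\mathbb P^1)^3$ along the small diagonal. Its interior is $F^\circ\cong PGL_2$. Let $M^\circ$ be the interior of $M$. The gluing map $\xi:M\times F\to X$ identifies $M^\circ\times F^\circ$ with a stratum of $X$. This stratum is open, since smoothing any of its three nodes would produce a component of positive genus and degree one. Let $Z$ be its complement.

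The boundary of $M$ has dimension $32$, so $\omega$ restricts to zero on it. Hence $\omega$ lifts to a class $\tilde\omega\in H^{33}_c(M^\circ)$. Let $\eta$ generate $H^3(F,\partial F)=H^3_c(PGL_2)$, which has weight $2$. Then
$$\tilde\omega\times\eta\in W_{35}H^{36}(X,Z).$$

Suppose that $X$ is pure. Then this class vanishes in $H^{36}(X)$, so it is the coboundary of some $\theta\in H^{35}(Z)$. Pull back to the pair $M\times(F,\partial F)$, and take the slant product with a class $\sigma\in H_3(F,\partial F)$ satisfying $\langle\eta,\sigma\rangle=1$. We obtain
$$\omega=\pm\,\xi^*\theta/\partial\sigma .$$
We derive a contradiction by showing that $\xi^*\theta/\tau$ is negligible for every $\tau\in H_2(\partial F)$.

The boundary $\partial F$ consists of the exceptional divisor $D_0=\mathbb P^1\times\overline{\mathcal M}_{0,4}$ and three disjoint divisors $D_j\cong\overline{\mathcal M}_{0,2}(\mathbb P^1,1)$. On $D_j$ the points $k$ and $l$ have collided. Each $D_j$ meets $D_0$ in a curve $\mathbb P^1\times\mathrm{pt}$. By Mayer–Vietoris, $H_2(\partial F)$ is spanned by the three groups $H_2(D_j)$ and the class $\tau_0=[\mathrm{pt}\times\overline{\mathcal M}_{0,4}]$.

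On $M\times D_j$, the map $\xi$ factors through a gluing map $M'_j\times D_j\to Z$. So for $\tau\in H_2(D_j)$, the class $\xi^*\theta/\tau$ is pulled back by $\gamma_j$ and is negligible.

On $M\times\mathrm{pt}\times\overline{\mathcal M}_{0,4}$, the map $\xi$ factors through the map $\overline{\mathcal M}_{3,31}\to Z$ that attaches the last marking to a fixed point of the line. Let $\theta'$ be the pullback of $\theta$ to $\overline{\mathcal M}_{3,31}$. Let $\mu:M\to\overline{\mathcal M}_{3,30}$ glue the three curves to a three-pointed rational curve.

The pullback by $\mu$ of the universal curve $\pi:\overline{\mathcal M}_{3,31}\to\overline{\mathcal M}_{3,30}$ is the union of $M\times\overline{\mathcal M}_{0,4}$ and the three genus-one curves $\mathcal C_j\to M$. Fibre integration commutes with base change and is additive over components. Hence
$$\xi^*\theta/\tau_0=\mu^*\pi_*\theta'-\sum_{j=1}^3\int_{\mathcal C_j/M}\theta' .$$
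The map $\mu$ factors through each $\gamma_j$. The curve $\mathcal C_j$, with its map to $\overline{\mathcal M}_{3,31}$, is pulled back from $M_j'$. So every term on the right is negligible.

Thus $\omega$ is negligible, which is false. Hence $X$ is not pure.

Finally, suppose that $\overline{\mathcal M}_{g,n}(\mathbb P^r,d)$ is pure, with $g\ge3$ and $r\ge2$. Take $k=1$ if $d\ge2$ and $n\ge29$, and take $k=30$ if $d\ge466$. Repeated use of Lemma 2.4(2) shows that $\overline{\mathcal M}_{3,n+k}(\mathbb P^1,1)$ is pure. Since $n+k\ge30$, Lemma 2.4(1) shows that $X$ is pure, a contradiction. ∎
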